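\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\udimM}{\overline{\dim}_{\mathrm M}}
\newcommand{\ldimM}{\underline{\dim}_{\mathrm M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
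\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Alpha magnitude and Minkowski dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alpha magnitude of a finite subset of Euclidean space is a Laplace transform of the Euler characteristic of its offsets. O'Malley, Kali\v snik and Otter extended it to compact sets and conjectured that its growth exponent is the Minkowski dimension. We disprove this conjecture. For every $s\in(0,1)$, there are compact subsets of $\R^{10}$ of Minkowski dimension $s$ whose alpha magnitude dimension is any prescribed number between $0$ and a bound strictly larger than $s$. Thus neither inequality holds in general. We also prove the conjecture for subsets of $\R^3$, by writing the alpha magnitude there as a Lebesgue integral of the distance function plus a non-negative remainder.
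\end{abstract}

\tableofcontents

\section{Introduction}

Leinster's \emph{magnitude} \cite{Lei13} measures the effective number of points of a metric space at a given scale. Meckes \cite{Mec15} proved that, for a compact subset of Euclidean space, its growth under dilation recovers the Minkowski dimension. Govc and Hepworth \cite{GH21} defined a magnitude for persistence modules, which gives an invariant of finite metric spaces for each choice of filtration. O'Malley, Kali\v snik and Otter \cite{OKO23} studied the one given by alpha complexes, called \emph{alpha magnitude}, which is inexpensive to compute in low dimension. They defined the alpha magnitude $|tX|_\alpha$ of a compact set $X\subset\R^n$ at scale $t$ as a limit over finite subsets, and the \emph{alpha magnitude dimension} as
\begin{equation*}
\dim_\alpha X=\lim_{t\to+\infty}\frac{\log|tX|_\alpha}{\log t}.
\end{equation*}
On the basis of examples and numerical experiments, they conjectured that this number, when it is defined, equals the Minkowski dimension $\dimM X$, and they proposed it as an estimator of fractal dimension.

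Other persistence invariants are known to be related to the upper Minkowski dimension, by the work of Kozma, Lotker and Stupp \cite{KLS06} in degree zero and of Schweinhart \cite{Sch21} in higher degrees. Those invariants are sums of positive terms. The alpha magnitude is an alternating sum over all degrees, so one has to know how large the contribution of higher homology can be, and whether it can cancel that of the connected components.

\medskip

We show that the conjecture is false, and that it fails in both directions. For $s\in(0,1)$, set
\begin{equation*}
s^+=\min\Big(\frac{4s}{4-s},\ \frac{37s}{36+s}\Big)>s.
\end{equation*}

\begin{thm}\label{thm:false}
Let $0<s<1$ and $0\le d<s^+$. There is a countable compact set $X\subset\R^{10}$ such that $|tX|_\alpha$ exists for all $t>0$, and
\begin{equation*}
\dimM X=s,\qquad \dim_\alpha X=d.
\end{equation*}
\end{thm}

On the other hand, the conjecture holds in ambient dimension at most three.

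\begin{thm}\label{thm:true}
Let $X\subset\R^3$ be a compact set such that $|tX|_\alpha$ exists for all $t>0$. Then $|tX|_\alpha>0$, and
\begin{equation*}
\ldimM X\ \le\ \liminf_{t\to+\infty}\frac{\log|tX|_\alpha}{\log t}\ \le\ \limsup_{t\to+\infty}\frac{\log|tX|_\alpha}{\log t}\ =\ \udimM X\ \le\ 2.
\end{equation*}
In particular, if $\dimM X$ exists, then so does $\dim_\alpha X$, and they are equal.
\end{thm}

We do not determine the least ambient dimension of a counterexample, which lies between $4$ and $10$, and we have not tried to optimize $s^+$.

The counterexamples are built from finite sets lying on two orthogonal spheres. Points on orthogonal circles were used by Edelsbrunner and Pach \cite{EP24} to obtain \v Cech complexes with large Betti numbers. For the alpha magnitude these Betti numbers cancel to leading order, and we use instead spheres of dimension four sampled along lattices with defects. The proof of Theorem~\ref{thm:true} starts from the Gauss--Bonnet formula for a union of balls, see for instance \cite{MBW94}. It yields a three-dimensional counterpart of the classical inequality between the Euler characteristic of planar parallel sets and the growth of their perimeter \cite{SzN59}.

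\paragraph{Outline.}
\begin{itemize}[leftmargin=4em]
\item[Sec.~\ref{sec:prelim}.] We fix notation and recall the definition of the alpha magnitude.
\item[Sec.~\ref{sec:joins}.] We express the Euler curve of a join of spherical sets as a convolution. This gives finite sets whose alpha magnitude at unit scale is comparable to their cardinality and has either sign.
\item[Sec.~\ref{sec:chains}.] We show that the alpha magnitude exists, and is additive, for suitable sequences of finite sets placed along a line.
\item[Sec.~\ref{sec:counter}.] We prove Theorem~\ref{thm:false}.
\item[Sec.~\ref{sec:three}.] We establish an integral formula for the alpha magnitude in $\R^3$ and deduce Theorem~\ref{thm:true}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\begin{enumerate}
\item Compact sets are non-empty. For a closed set $X\subset\R^n$ and $r\ge0$, we write $X_r=\{x\,;\,\dist(x,X)\le r\}$. Balls $B(x,r)$ are closed, and $\Sph^{n-1}$ is the unit sphere of $\R^n$.
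\item We denote by $\ee$ the first vector of the canonical basis, and write $x=x_1\ee+x^\perp$.
\item The cardinality of a finite set $A$ is denoted by $\#A$. Sums over $\sigma\subseteq A$ run over non-empty subsets.
\item We denote by $N(X,\eps)$ the least number of balls of radius $\eps$ covering $X$. It is comparable to $\eps^{-n}\vol(X_\eps)$. The lower and upper limits of $\log N(X,\eps)/\log(1/\eps)$ as $\eps\to0$ are $\ldimM X$ and $\udimM X$, and $\dimM X$ is their common value if they agree.
\item We write $f\asymp g$ if $f/g$ lies between two positive constants, and $u_+=\max(u,0)$.
\end{enumerate}

\subsection{Euler calculus and enclosing balls}

We denote by $\chi$ the Euler characteristic with compact supports of semialgebraic sets. It extends to a linear form on the group generated by their indicator functions, and it is the usual Euler characteristic on compact sets; see \cite{Vir88,Sch91}.

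For a non-empty finite set $\sigma\subset\R^n$, let $\rho(\sigma)$ be the radius of the smallest ball containing $\sigma$, its \emph{enclosing ball}. The centre of this ball is a convex combination of the points of $\sigma$ on its boundary, and
\begin{equation}\label{eq:variance}
\rho(\sigma)^2=\max_\lambda\Big(\sum_{a\in\sigma}\lambda_a|a|^2-\Big|\sum_{a\in\sigma}\lambda_aa\Big|^2\Big)=\max_\lambda\ \frac12\sum_{a,b\in\sigma}\lambda_a\lambda_b|a-b|^2,
\end{equation}
where $\lambda$ runs over probability vectors. The balls $B(a,r)$, $a\in\sigma$, have a common point if and only if $r\ge\rho(\sigma)$. Hence inclusion--exclusion gives, for a finite set $A$,
\begin{equation}\label{eq:euler-curve}
\chi(A_r)=\sum_{\sigma\subseteq A}(-1)^{\#\sigma-1}\,\one_{\{\rho(\sigma)\le r\}}.
\end{equation}

\subsection{Alpha magnitude}

The alpha filtration of a finite set $A\subset\R^n$, its \v Cech filtration and the filtration $(A_r)_{r\ge0}$ have the same persistent homology. Let $\mathcal B_k(A)$ be its barcode in degree $k$.

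\begin{defi}[\cite{GH21,OKO23}]
The \emph{alpha magnitude} of a finite set $A$ at scale $t>0$ is
\begin{equation*}
|tA|_\alpha=\sum_{k\ge0}(-1)^k\sum_{[a,b)\in\mathcal B_k(A)}\big(e^{-ta}-e^{-tb}\big).
\end{equation*}
For a compact set $X$, the number $|tX|_\alpha$ is the limit of $|tA|_\alpha$ as the finite subset $A\subseteq X$ tends to $X$ in the Hausdorff distance, provided that this limit exists.
\end{defi}

Thus the limit must be the same along \emph{all} approximating sequences. For finite $A$, the alpha magnitude is the Euler--Laplace transform of the function $r\mapsto\chi(A_r)$, see \cite[Sec.~3.2]{Leb24}:
\begin{equation}\label{eq:laplace}
|tA|_\alpha=t\int_0^{+\infty}e^{-tr}\chi(A_r)\dd r=\sum_{\sigma\subseteq A}(-1)^{\#\sigma-1}e^{-t\rho(\sigma)}.
\end{equation}
In particular, it does not depend on the ambient space. We mostly use the reduced function
\begin{equation}\label{eq:reduced}
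m_A(t)=|tA|_\alpha-1=\sum_{\sigma\subseteq A}(-1)^{\#\sigma}\big(1-e^{-t\rho(\sigma)}\big).
\end{equation}
It has bounded variation on $(0,+\infty)$ and is $O(t)$ near $0$.

\begin{ex}\label{ex:two-points}
One has $m_{\{a\}}=0$ and $m_{\{a,b\}}(t)=1-e^{-t|a-b|/2}$.
\end{ex}

\begin{lem}\label{lem:stability}
Let $A,A'\subset\R^n$ have at most $N$ points each and be at Hausdorff distance at most $\eps$. Then $|m_A(t)-m_{A'}(t)|\le 4nN^n\,t\eps$.
\end{lem}

\begin{proof}
There are no bars in degrees $k\ge n$, and at most $\binom N{k+1}\le N^n$ bars in degree $k<n$. By the stability theorem \cite{CEH07}, there is in each degree a partial matching of the two barcodes such that matched endpoints differ by at most $\eps$ and unmatched bars have length at most $2\eps$. Each matched pair and each unmatched bar contributes at most $2t\eps$ to the difference.
\end{proof}

\section{Joins of spherical sets}\label{sec:joins}

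\subsection{Joins and convolution}

Let $P$ be a finite subset of a unit sphere. For a non-empty $\sigma\subseteq P$, set
\begin{equation*}
z(\sigma)=\dist(0,\conv\sigma)^{-2}\in[1,+\infty].
\end{equation*}
By \eqref{eq:variance}, we have $\rho(\sigma)^2=1-1/z(\sigma)$. Let $\mu_P$ be the signed measure on $[1,+\infty]$ obtained by placing the mass $(-1)^{\#\sigma-1}$ at $z(\sigma)$ for each $\sigma\subseteq P$. Its total mass is $1$, and \eqref{eq:reduced} reads
\begin{equation}\label{eq:m-mu}
m_P(t)=\int F_t\dd\mu_P,\qquad\text{where }F_t(z)=e^{-t\sqrt{1-1/z}}-1.
\end{equation}
For $1\le z<+\infty$, the spherical caps $\{x\,;\,\langle x,a\rangle\ge z^{-1/2}\}$, $a\in\sigma$, have a common point if and only if $z\ge z(\sigma)$, and their intersection is then contractible. Therefore
\begin{equation*}
\varphi_P(z):=\mu_P([1,z])
\end{equation*}
is the Euler characteristic of the union of these caps over $a\in P$.

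The \emph{join} of $P\subset\Sph^{k-1}$ and $Q\subset\Sph^{l-1}$ is the subset $P*Q=(P\times\{0\})\cup(\{0\}\times Q)$ of $\Sph^{k+l-1}$.

\begin{lem}\label{lem:join}
For all $t>0$, one has
\begin{equation*}
m_{P*Q}(t)=m_P(t)+m_Q(t)-\iint F_t(z+z')\dd\mu_P(z)\dd\mu_Q(z').
\end{equation*}
\end{lem}

\begin{proof}
For non-empty $\sigma\subseteq P$ and $\tau\subseteq Q$, orthogonality gives
\begin{equation*}
\frac1{z(\sigma*\tau)}=\min_{0\le u\le1}\Big(\frac{u^2}{z(\sigma)}+\frac{(1-u)^2}{z(\tau)}\Big)=\frac1{z(\sigma)+z(\tau)}.
\end{equation*}
It remains to sort the subsets of $P*Q$ according to the factors that they meet.
\end{proof}

\begin{rk}
In terms of the convolution $\star$ of constructible functions, the proof shows that $\varphi_{P*Q}=\varphi_P+\varphi_Q-\varphi_P\star\varphi_Q$. The Euler--Laplace transform turns such a convolution into a product \cite[Sec.~5.2]{Leb24}. Proposition~\ref{prop:join-net} below is an approximate form of this product formula for the kernel $F_t$.
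\end{rk}

\subsection{Nets on the four-sphere}

In the rest of this section, $\delta>0$ is small enough and implied constants are absolute.

\begin{defi}
A \emph{$\delta$-net} is a subset $P\subset\Sph^4$ containing $\pm\ee$, whose points are at mutual distance at least $\delta/2$, and such that every point of $\Sph^4$ is within distance $2\delta$ of $P$. Setting $z_\delta=1+9\delta^2$, its \emph{charge} is
\begin{equation}\label{eq:charge}
I(P)=\int_1^{z_\delta}\varphi_P(z)\dd z=\sum_{\sigma\subseteq P}(-1)^{\#\sigma-1}\Big(9\delta^2-\frac{\rho(\sigma)^2}{1-\rho(\sigma)^2}\Big)_+ .
\end{equation}
\end{defi}

A $\delta$-net has $\asymp\delta^{-4}$ points, and each of them belongs to $O(1)$ subsets $\sigma$ with $\rho(\sigma)\le4\delta$. For $z\ge z_\delta$, the caps above cover $\Sph^4$. Hence
\begin{equation}\label{eq:net-curve}
\varphi_P=O(\delta^{-4})\ \text{ on }[1,z_\delta],\qquad \varphi_P=2\ \text{ on }[z_\delta,+\infty).
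\end{equation}
In particular $I(P)=O(\delta^{-2})$. The next proposition, proven in Section~\ref{sec:signs}, states that this order is attained with both signs.

\begin{prop}\label{prop:signs}
There are $\delta$-nets $P_\delta^+$ and $P_\delta^-$ such that $\pm I(P_\delta^\pm)\asymp\delta^{-2}$.
\end{prop}

\begin{prop}\label{prop:join-net}
Let $P$ and $Q$ be $\delta$-nets. Uniformly in $t>0$, one has
\begin{equation*}
m_{P*Q}(t)=-I(P)\,I(Q)\,\psi(t)+O\big(\delta^{-4}\min(1,t\delta)\big),
\end{equation*}
where $\psi(t)=F_t''(2)=\frac1{32}\big(t^2+5\sqrt2\,t\big)e^{-t/\sqrt2}$.
\end{prop}

\begin{proof}
By \eqref{eq:net-curve}, the measure $\mu_P$ has mass $2$ on $[1,z_\delta]$, vanishes on $(z_\delta,+\infty)$, and has mass $-1$ at $+\infty$. For a function $f$ on $[1,+\infty]$ that is absolutely continuous on $[1,z_\delta]$, integration by parts gives
\begin{equation}\label{eq:parts}
\int f\dd\mu_P=2f(z_\delta)-f(+\infty)-\int_1^{z_\delta}f'\varphi_P\dd z.
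\end{equation}
The function $F_t$ is monotone, with $F_t(1)=0$, $|F_t(z_\delta)|\le\min(1,3t\delta)$ and $|F_t(+\infty)|\le\min(1,t)$. Since $\min(1,t)\le\delta^{-1}\min(1,t\delta)$, we get from \eqref{eq:m-mu} that $m_P(t)$ and $m_Q(t)$ are $O(\delta^{-4}\min(1,t\delta))$.

Now apply \eqref{eq:parts} in both variables of the double integral of Lemma~\ref{lem:join}. On $[2,3]$, the function $F_t$ and its first three derivatives are $O(\min(1,t))$. Moreover, the integrals of $|\varphi_P|$ and $|\varphi_Q|$ over $[1,z_\delta]$ are $O(\delta^{-2})$. The double integral thus equals
\begin{equation*}
\int_1^{z_\delta}\!\!\int_1^{z_\delta}F_t''(z+z')\,\varphi_P(z)\,\varphi_Q(z')\dd z\dd z'+O\big(\delta^{-2}\min(1,t)\big).
\end{equation*}
Here $z+z'=2+O(\delta^2)$, so replacing $F_t''(z+z')$ by $F_t''(2)$ costs $O(\delta^{-2}\min(1,t))$ as well. The result follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signs}}\label{sec:signs}

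We first solve the corresponding problem in $\R^4$. Let $\Gamma=(20\Z)^4$. For a discrete $\Gamma$-invariant set $\Lambda\subset\R^4$, define
\begin{equation*}
J(\Lambda)=\sum_{\sigma}(-1)^{\#\sigma-1}\big(9-\rho(\sigma)^2\big)_+=\int_0^9\chi\big(\Lambda_{\sqrt u}/\Gamma\big)\dd u,
\end{equation*}
where the sum runs over non-empty finite subsets of $\Lambda$ modulo $\Gamma$. The second equality is inclusion--exclusion on the torus $\R^4/\Gamma$. We modify the cubic lattice by removing, or adding, one point per period:
\begin{equation*}
\Lambda^-=\Z^4\setminus\Gamma,\qquad \Lambda^+=\Z^4\cup\big(\Gamma+(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big).
\end{equation*}

\begin{lem}\label{lem:flat}
The points of $\Lambda^\pm$ are at mutual distance at least $1$, every point of $\R^4$ is within distance $1$ of $\Lambda^\pm$, and $J(\Lambda^\pm)=\pm1/3$.
\end{lem}

\begin{proof}
For a tiling of $\R^4$ by a grid of cubes, or by the coordinate orthants, one has
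\begin{equation}\label{eq:faces}
1=\sum_C(-1)^{4-\dim C}\,\one_C,
\end{equation}
the sum being over all closed faces $C$. Indeed, this is a product of one-dimensional identities. Apply it to the Voronoi tiling of $\Z^4$. A face of codimension $j$ meets $(\Z^4)_{\sqrt u}$ in a convex set, which is non-empty if and only if $u\ge j/4$. Hence
\begin{equation*}
J(\Z^4)=20^4\sum_{j=0}^4(-1)^j\binom4j\Big(9-\frac j4\Big)=0.
\end{equation*}
Next, suppose that we add to $\Lambda$ the orbit of a point $c$, and let $V$ be the Voronoi cell of $c$ in the enlarged set. The offsets only change in $V$ and its translates, and the new offset meets $V$ in a non-empty convex set. If $V$ embeds in the torus, $J$ therefore increases by
\begin{equation}\label{eq:increment}
\int_0^9\big(1-\chi(V\cap\Lambda_{\sqrt u})\big)\dd u.
\end{equation}

Take first $\Lambda=\Lambda^-$ and $c=0$, so that $V=[-\frac12,\frac12]^4$. For $x\in V$, the distance to $\Lambda^-$ is attained at one of the eight points $\pm e_i$, where $(e_i)$ is the canonical basis. Its square is $|x|^2-2\max_i|x_i|+1\le1$. For $u<1$, the convex sets $V\cap B(\pm e_i,\sqrt u)$ with opposite centres are disjoint. Any $j$ of them with distinct indices have a common point if and only if $u\ge u_j$, where
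\begin{equation*}
(u_1,u_2,u_3,u_4)=\big(\tfrac14,\tfrac12,\tfrac23,\tfrac34\big).
\end{equation*}
So \eqref{eq:increment} equals
\begin{equation*}
1-\sum_{j=1}^4(-1)^{j-1}2^j\binom4j(1-u_j)=1-\Big(6-12+\frac{32}3-4\Big)=\frac13,
\end{equation*}
which gives $J(\Lambda^-)=-1/3$.

Take now $\Lambda=\Z^4$ and $c=(\frac12,\frac12,\frac12,\frac12)$, and use coordinates centred at $c$. On $[-1,1]^4$, the squared distance to $\Lambda$ is $|x|^2-\sum_i|x_i|+1$, and $V=\{x\,;\,\sum_i|x_i|\le1\}$. A $j$-dimensional face of a coordinate orthant meets $V\cap\Lambda_{\sqrt u}$ in a convex set, which is non-empty if and only if $u\ge v_j$, where
\begin{equation*}
(v_0,v_1,v_2,v_3,v_4)=\big(1,\tfrac34,\tfrac12,\tfrac13,\tfrac14\big).
\end{equation*}
By \eqref{eq:faces}, the increment \eqref{eq:increment} equals
\begin{equation*}
\sum_{j=0}^4(-1)^j2^j\binom4jv_j=1-6+12-\frac{32}3+4=\frac13,
\end{equation*}
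which gives $J(\Lambda^+)=1/3$. The remaining assertions follow from the above expressions of the distance and from the fact that $\Z^4$ has covering radius $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Let $0<\eps<1/10$. By Vitali's covering theorem, there are finitely many disjoint small closed caps in $\Sph^4\setminus\{\pm\ee\}$ that leave uncovered a volume at most $\eps$, each being the image of a ball $D_i\subset\R^4$ under a $(1+\eps)$-bi-Lipschitz map $f_i:D_i\to\R^5$. Let $\delta$ be small in terms of these choices. Start with $\pm\ee$ and the sets $f_i(D_i\cap\delta\Lambda^\pm)$. As long as some point of $\Sph^4$ is at distance more than $2\delta$ from the current set, add one such point. This produces a $\delta$-net $P$. By Lemma~\ref{lem:flat}, all the added points are within distance $2\delta$ of the uncovered region.

Divide each term of the sum \eqref{eq:charge} equally among the points of $\sigma$, and do the same for the sum defining $J$. Each point of $P$ receives $O(\delta^2)$. There are $O(\eps\delta^{-4})$ points within distance $10\delta$ of the uncovered region. Any other point is of the form $f_i(\delta y)$, and the subsets contributing to its share are images of subsets of $\delta\Lambda^\pm$. By \eqref{eq:variance}, the map $f_i$ changes enclosing radii by a factor at most $1+\eps$. The share of $f_i(\delta y)$ is therefore $\delta^2$ times the share of $y$, up to $O(\eps\delta^2)$. The shares in one period of $\Lambda^\pm$ add up to $\pm1/3$, so that
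\begin{equation*}
I(P)=\delta^{-2}\Big(\pm\frac{\vol(\Sph^4)}{3\cdot20^4}+O(\eps)\Big).
\end{equation*}
It suffices to fix $\eps$ small enough.
\end{proof}

\section{Chains}\label{sec:chains}

In this section, we place finite sets along the axis $\R\ee\subset\R^n$ in such a way that their reduced magnitudes add up.

\subsection{Additivity}

The two lemmas below rest on the same observation: if $b\notin\sigma$ lies in the enclosing ball of $\sigma$, then the terms of $\sigma$ and $\sigma\cup\{b\}$ cancel in \eqref{eq:reduced}.

\begin{lem}\label{lem:blocks}
Let $A$ be the union of non-empty finite sets $B_1,\dots,B_h$, with $h\ge2$, such that
\begin{equation}\label{eq:aligned}
q_1>p_1\quad\text{and}\quad|q^\perp-p^\perp|\le\frac{q_1-p_1}{10}\qquad\text{for }p\in B_i,\ q\in B_j,\ i<j.
\end{equation}
Then
\begin{equation*}
m_A=\sum_{i=1}^{h-1}m_{B_i\cup B_{i+1}}-\sum_{i=2}^{h-1}m_{B_i}.
\end{equation*}
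In particular, if $B_j$ is a single point, then $m_A=m_{B_1\cup\dots\cup B_j}+m_{B_j\cup\dots\cup B_h}$.
\end{lem}

\begin{proof}
Fix a point in each block. Consider a subset $\sigma$ whose first and last blocks are $B_i$ and $B_l$ with $l\ge i+2$, and let $b$ be the point fixed in $B_{i+1}$. We claim that $b$ lies in the enclosing ball $B(o,\rho)$ of $\sigma$. Adding or removing $b$ then cancels all such subsets in pairs, and the remaining ones give the stated formula.

Choose $a\in\sigma\cap B_i$ and $c\in\sigma\cap B_l$. The first coordinates of the points of $\sigma\cup\{b\}$ lie in an interval of length $2\rho$. By \eqref{eq:aligned}, every $p\in\sigma$ satisfies $|p^\perp-b^\perp|\le2\rho/5$; when $p\in B_{i+1}$, compare both points to $c$. Hence $|o^\perp-b^\perp|\le2\rho/5$. Suppose that $|b-o|>\rho$. Then $|b_1-o_1|>|b^\perp-o^\perp|$. If $b_1>o_1$, this inequality and \eqref{eq:aligned} give $\langle c-b,b-o\rangle>0$, so that $|c-o|>|b-o|>\rho$, a contradiction. If $b_1<o_1$, use $a$ instead of $c$.
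\end{proof}

\begin{lem}\label{lem:poles}
Let $G\subset\Sph^{n-1}$ be a finite set containing $\pm\ee$, let $L\ge11$, and set $G[L]=G\cup\{\pm L\ee\}$. Then
\begin{equation*}
m_{G[L]}(t)=m_G(t)+2\big(1-e^{-t(L-1)/2}\big).
\end{equation*}
\end{lem}

\begin{proof}
Let $p=L\ee$. By symmetry and Lemma~\ref{lem:blocks}, applied to $\{-p\}$, $G$ and $\{p\}$, it is enough to show that $m_{G\cup\{p\}}=m_G+m_{\{\ee,p\}}$. This follows if $\ee$ lies in the enclosing ball $B(o,\rho)$ of $\tau\cup\{p\}$ for every non-empty $\tau\subseteq G$.

Write $o=\lambda p+(1-\lambda)q$, where $0\le\lambda<1$ and $q$ is a convex combination of points of $\tau$ at distance $\rho$ from $o$. Since these points are unit vectors, we have $\rho^2=|o|^2+1-2\langle o,q\rangle$, and also
\begin{equation*}
(1-\lambda)|p-q|=|p-o|\le\rho\le2+|q-o|=2+\lambda|p-q|.
\end{equation*}
As $|p-q|\ge10$, this gives $\lambda\ge2/5$. Therefore
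\begin{equation*}
\langle o,\ee-q\rangle=\lambda L(1-q_1)+(1-\lambda)(q_1-|q|^2)\ge(1-q_1)(\lambda L-1+\lambda)\ge0,
\end{equation*}
and $|o-\ee|^2=|o|^2+1-2\langle o,\ee\rangle\le\rho^2$.
\end{proof}

\subsection{Existence of the alpha magnitude}

\begin{defi}
A \emph{link} is a set of the form $x\ee+r\,(G\cup\{\pm L\ee\})$, where $x\in\R$, $r>0$, $L\ge11$, and $G\subset\Sph^{n-1}$ is finite and possibly empty. Its \emph{ends} are the points $(x\pm rL)\ee$, its \emph{core} is $x\ee+rG$, and its \emph{length} is $2rL$. A \emph{chain} is the closure of the union of a sequence of links $U_1,U_2,\dots$ of finite total length, such that the right end of $U_k$ is the left end of $U_{k+1}$.
\end{defi}

A chain is a countable compact set, all of whose points are isolated except for one limit point on the axis.

\begin{prop}\label{prop:chain}
Let $X\subset\R^n$ be a chain with links $U_k$ of lengths $\ell_k$. Assume that $\#U_k\le N_k$ for a non-decreasing sequence $(N_k)$ such that $\sum_kN_k^n\ell_k<+\infty$. Then $|tX|_\alpha$ exists for all $t>0$, and
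\begin{equation*}
|tX|_\alpha=1+\sum_{k\ge1}m_{U_k}(t).
\end{equation*}
\end{prop}

\begin{proof}
The series converges absolutely by Lemma~\ref{lem:stability}, applied to $U_k$ and one of its points. Divide $X$ into blocks: the cores, the individual ends, and the limit point. For a point $p$ of a core, $|p^\perp|$ is at most one tenth of the distance along the axis from $p$ to either end of its link. So the blocks, ordered from left to right, satisfy \eqref{eq:aligned}.

Fix $K$. Any finite set $A\subseteq X$ close enough to $X$ contains $U_1\cup\dots\cup U_K$. Let $A'$ consist of the other points of $A$ and of the right end of $U_K$. Lemma~\ref{lem:blocks} gives
\begin{equation*}
m_A=\sum_{k\le K}m_{U_k}+m_{A'}.
\end{equation*}
It thus suffices to show that $|m_{A'}(t)|\le Ct\sum_{k>K}N_k^n\ell_k$, with $C$ depending only on $n$.

Let $B_1,\dots,B_h$ be the non-empty traces of the blocks on $A'$, and choose $b_i\in B_i$. We may assume that $h\ge2$. Set $w_i=N_k^n\ell_k$ if $B_i$ lies in the core of $U_k$, and $w_i=0$ if it is an end or the limit point. Lemma~\ref{lem:stability} gives $m_{B_i}(t)=O(tw_i)$. In $B_i\cup B_{i+1}$, first replace $B_{i+1}$ by $b_{i+1}$, and then $B_i$ by $b_i$. Since $(N_k)$ is non-decreasing, the same lemma and Example~\ref{ex:two-points} give
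\begin{equation*}
m_{B_i\cup B_{i+1}}(t)=O\big(t\,(w_{i+1}+w_i+|b_{i+1}-b_i|)\big).
\end{equation*}
Finally, $\sum_i|b_{i+1}-b_i|\le2\sum_{k>K}\ell_k$ by \eqref{eq:aligned}. We conclude with Lemma~\ref{lem:blocks}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We now prove Theorem~\ref{thm:false}. All sets lie in $\R^{10}=\R^5\times\R^5$, links are specified up to translation along the axis, and implied constants may depend on $s$ and $d$.

\subsection{The case $d\le s$}

\begin{lem}\label{lem:neutral}
There is a link $U$ such that $\displaystyle\int_0^{+\infty}m_U(t)\,t^{-s-1}\dd t=0$.
\end{lem}

\begin{proof}
Let $G=P_\delta^+*P_\delta^+$. The function $\psi$ is positive, and the integral of $\min(1,t\delta)\,t^{-s-1}$ is a constant multiple of $\delta^s$. By Propositions~\ref{prop:signs} and~\ref{prop:join-net}, there are $c,C>0$ such that
\begin{equation*}
\int_0^{+\infty}m_G(t)\,t^{-s-1}\dd t\le-c\,\delta^{-4}+C\delta^{s-4},
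\end{equation*}
which tends to $-\infty$ as $\delta\to0$. By Lemma~\ref{lem:poles}, passing from $G$ to $G[L]$ adds a positive constant times $(L-1)^s$ to this integral. Fix $\delta$ so small that the result is negative for $L=11$. It then vanishes for some $L>11$, and we take $U=G[L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false} for $d\le s$]
Let $X$ be the chain whose link $U_{2k-1}$ is $k^{-1/s}U$, and whose link $U_{2k}$ consists of two points at distance $2k^{-1/d}$ if $d>0$, and at distance $2^{1-k}$ if $d=0$. The links have bounded cardinality and lengths $\ell_k=O(k^{-1/s})$, so Proposition~\ref{prop:chain} applies.

For an integrable function $f$ on $(0,+\infty)$, the difference between $\sum_{k\ge1}f(k)$ and the integral of $f$ is at most the total variation of $f$. The total variation of $x\mapsto m_U(tx^{-1/s})$ does not depend on $t$. The odd links thus contribute
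\begin{equation}\label{eq:odd}
\sum_{k\ge1}m_U(tk^{-1/s})=s\,t^s\int_0^{+\infty}m_U(u)\,u^{-s-1}\dd u+O(1)=O(1).
\end{equation}
In the same way, as $t\to+\infty$, the even links contribute $\Gamma(1-d)\,t^d+O(1)$ if $d>0$, where $\Gamma$ now denotes Euler's function, and $\log_2t+O(1)$ if $d=0$. Hence $\dim_\alpha X=d$.

There are $\asymp\eps^{-s}$ links of length more than $2\eps$, and their left ends lie in distinct balls of any covering by $\eps$-balls. Conversely, the first $\lceil\eps^{-s}\rceil$ links have $O(\eps^{-s})$ points, and the others lie within distance $O(\eps)$ of a segment of length $O(\eps^{1-s})$. So $N(X,\eps)\asymp\eps^{-s}$, and $\dimM X=s$.
\end{proof}

\begin{rk}
If one keeps $L=11$ in Lemma~\ref{lem:neutral} and takes $d=0$, then the first equality in \eqref{eq:odd} gives $|tX|_\alpha\sim-c\,t^s$ with $c>0$. In particular, finite subsets of $\R^{10}$ can have negative alpha magnitude.
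\end{rk}

\subsection{The case $d>s$}

\begin{proof}[Proof of Theorem~\ref{thm:false} for $s<d<s^+$]
Set $\eta=d/s-1>0$ and $a=d-4\eta=s-(4-s)\eta$. The assumption $d<s^+$ means that
\begin{equation*}
a>0\qquad\text{and}\qquad a+40\eta<1.
\end{equation*}
Note also that $a<s<d<1$. For $k$ larger than a suitable constant, set
\begin{equation*}
r_k=k^{-1/a},\qquad\delta_k=r_k^\eta,\qquad U_k=r_k\,\big(P_{\delta_k}^+*P_{\delta_k}^-\big)[11],
\end{equation*}
and let $X$ be the chain with these links. We have $\#U_k\asymp\delta_k^{-4}$, and the series $\sum_k\delta_k^{-40}r_k=\sum_kk^{-(1-40\eta)/a}$ converges. So Proposition~\ref{prop:chain} applies.

The two nets have charges of opposite signs. By Proposition~\ref{prop:join-net} and Lemma~\ref{lem:poles}, there are positive numbers $\kappa_k\asymp1$ such that
\begin{equation*}
|tX|_\alpha=1+\sum_k\kappa_k\,\delta_k^{-4}\,\psi(tr_k)+O\Big(\sum_k\delta_k^{-4}\min\big(1,tr_k^{1+\eta}\big)\Big),
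\end{equation*}
the contribution of the ends being absorbed in the error term. For small $r$, we have
\begin{equation}\label{eq:dyadic}
\sum_{r\le r_k<2r}\delta_k^{-4}\asymp r^{-a-4\eta}=r^{-d}.
\end{equation}
We sum over dyadic values of $r$. Since $0<\psi(u)=O(\min(1,u))$ and $0<d<1$, the main term is $\asymp t^d$ as $t\to+\infty$. The error term is $O(t^{d/(1+\eta)})=O(t^s)$. Hence $\dim_\alpha X=d$.

It remains to compute the Minkowski dimension. The points in the cores of the links with $r_k^{1+\eta}>4\eps$ are more than $2\eps$ apart, and their number is $\asymp\eps^{-s}$ by \eqref{eq:dyadic}. For the upper bound, recall that the core of $U_k$ lies on two $4$-spheres of radius $r_k$. The links with $r_k\ge\eps$ can thus be covered by
\begin{equation*}
O\Big(\sum_k\min\big(\delta_k^{-4},(r_k/\eps)^4\big)\Big)=O\Big(\sum_k\delta_k^{-4}\min\big(1,r_k^{1+\eta}/\eps\big)^4\Big)=O(\eps^{-s})
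\end{equation*}
balls of radius $\eps$. The other links lie within distance $\eps$ of a segment of length $O(\eps^{1-a})$, so they require $O(\eps^{-a})$ balls. As $a<s$, we get $N(X,\eps)\asymp\eps^{-s}$.
\end{proof}

\section{Subsets of three-dimensional space}\label{sec:three}

In this section, we deduce Theorem~\ref{thm:true} from two propositions on finite sets, which are proven in Sections~\ref{sec:formula} and~\ref{sec:corners}.

\subsection{Results}

A finite set $A\subset\R^3$ is \emph{generic} if each of its subsets with at most four points is affinely independent. For $x\in\R^3$, let $\tau(x)\subseteq A$ be the set of points nearest to $x$. A radius $r>0$ is \emph{regular} if it is not the circumradius of a subset of $A$ with at most four points. If $A$ is generic and $\dist(x,A)$ is regular, then the vectors $x-a$, $a\in\tau(x)$, are linearly independent.

We call $x$ a \emph{corner} if $\#\tau(x)=3$, and we denote by $\omega(x)$ the solid angle under which the triangle $\conv\tau(x)$ is seen from $x$. For regular $r$, let $\Omega_A(r)\ge0$ be the sum of $\omega(x)$ over the corners $x$ with $\dist(x,A)=r$.

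\begin{prop}\label{prop:formula}
If $A\subset\R^3$ is generic, then $|tA|_\alpha=t^2\,W_A(t)+t\,D_A(t)$, where
\begin{equation*}
W_A(t)=\frac1{4\pi}\int_{\R^3}\frac{e^{-t\dist(x,A)}}{\dist(x,A)}\dd x,\qquad
D_A(t)=\frac1{4\pi}\int_0^{+\infty}e^{-tr}\,\Omega_A(r)\dd r.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:corners}
If $A\subset\R^3$ is generic, then for all $R>0$,
\begin{equation*}
\int_R^{2R}\Omega_A(r)\dd r\le\frac{64}{R^2}\vol(A_{3R}).
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Take finite subsets of $X$ tending to $X$, and move their points by amounts that are small enough, in particular compared with their mutual distances. Using Lemma~\ref{lem:stability}, we obtain a sequence of generic sets $A$ tending to $X$ such that $|tA|_\alpha\to|tX|_\alpha$ for all $t$, and $\vol(A_r)\le\vol(X_{2r})$ for all $r$.

Fix $t$. We eventually have $X_{1/t}\subseteq A_{2/t}$. Since $D_A\ge0$, Proposition~\ref{prop:formula} gives
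\begin{equation}\label{eq:lower}
|tX|_\alpha\ge\frac{t^3}{8\pi e^2}\vol(X_{1/t}).
\end{equation}
So $|tX|_\alpha$ is positive, and its lower and upper growth exponents are at least $\ldimM X$ and $\udimM X$ respectively.

Let $t\ge1$. The functions $W_A$ and $D_A$ are non-negative and non-increasing, so $|tX|_\alpha\le t^2|X|_\alpha$. With \eqref{eq:lower}, this shows that $\udimM X\le2$, and it finishes the proof if $\udimM X=2$.

Otherwise, let $\udimM X<s<2$. We show that $|tX|_\alpha=O(t^s)$. We have $\vol(A_r)=O(r^{3-s}+r^3)$ uniformly in $A$ and $r$. Hence
\begin{equation*}
t^2\,W_A(t)=\frac{t^2}{4\pi}\int_0^{+\infty}\vol(A_r)\Big(\frac tr+\frac1{r^2}\Big)e^{-tr}\dd r=O(t^s).
\end{equation*}
If $s\ge1$, then $tD_A(t)\le tD_A(1)\le t|A|_\alpha=O(t^s)$, because the sequence $|A|_\alpha$ converges. If $s<1$, summing Proposition~\ref{prop:corners} over dyadic intervals gives $\int_0^R\Omega_A\dd r=O(R^{1-s}+R)$, so that
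\begin{equation*}
t\,D_A(t)=\frac{t^2}{4\pi}\int_0^{+\infty}e^{-tR}\int_0^R\Omega_A(r)\dd r\dd R=O(t^s).
\end{equation*}
These bounds are uniform in $A$, and we conclude by passing to the limit.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:formula}}\label{sec:formula}

Let $S(r)$ be the area of the level set $\Sigma_r=\{x\,;\,\dist(x,A)=r\}$. For a pair $\{a,b\}\subseteq A$, the points $x\in\Sigma_r$ with $\tau(x)=\{a,b\}$ form finitely many arcs of a circle, and we denote their total angle by $\theta_{ab}(r)$. The next lemma is the Gauss--Bonnet formula for $A_r$. We include a proof by counting critical points of linear forms.

\begin{lem}\label{lem:GB}
For regular $r$, one has
\begin{equation*}
4\pi\,\chi(A_r)=\frac{S(r)}{r^2}-\sum_{\{a,b\}}\frac{|a-b|}r\,\theta_{ab}(r)+\Omega_A(r).
\end{equation*}
\end{lem}

\begin{proof}
Fix $\xi\in\Sph^2$. On each non-empty intersection $\bigcap_{a\in\sigma}B(a,r)$, the function $\langle\xi,\cdot\rangle$ has a unique maximizer $x$. Group the terms of \eqref{eq:euler-curve} according to $x$.

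If $|x-b|<r$ for some $b\in A$, then adding $b$ to $\sigma$ or removing it does not affect the maximality of $x$, so the terms cancel. If $x\in\Sigma_r$, then $x$ is the maximizer for $\sigma$ if and only if $\sigma\subseteq\tau(x)$ and $\xi$ is a non-negative combination of the vectors $x-a$, $a\in\sigma$. By linear independence, these sets $\sigma$, if there are any, form an interval $\sigma_0\subseteq\sigma\subseteq\tau(x)$. Their terms cancel unless $\sigma_0=\tau(x)$. Hence $\chi(A_r)$ is the sum of $(-1)^{\#\tau(x)-1}$ over the points $x\in\Sigma_r$ such that $\xi$ is a combination of the vectors $x-a$, $a\in\tau(x)$, with positive coefficients.

Integrate this equality over $\xi\in\Sph^2$. The points with $\#\tau(x)=1$ contribute $S(r)/r^2$, and the corners contribute $\Omega_A(r)$. The directions associated with the points such that $\tau(x)=\{a,b\}$ fill sectors, of total angle $\theta_{ab}(r)$, of a spherical zone of height $|a-b|/r$. Their area is the product of these two numbers.
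\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $V_a$ be the Voronoi cell of $a\in A$. Apply the divergence theorem on $V_a\cap B(a,R)$ to the vector field $(x-a)/|x-a|^2$. Its divergence is $|x-a|^{-2}$, and its singularity at $a$ contributes nothing. On the face $V_a\cap V_b$, its normal component is $|a-b|/(2r^2)$ with $r=|x-a|$, and the area between the radii $r$ and $r+\mathrm dr$ is $\theta_{ab}(r)\,r\dd r$. Each face belongs to two cells, so summing over $a$ gives
\begin{equation*}
\int_0^R\frac{S(r)}{r^2}\dd r=\frac{S(R)}R+\sum_{\{a,b\}}\int_0^R\frac{|a-b|}r\,\theta_{ab}(r)\dd r.
\end{equation*}
When Lemma~\ref{lem:GB} is integrated, its negative terms therefore disappear:
\begin{equation*}
4\pi\int_0^R\chi(A_r)\dd r=\frac{S(R)}R+\int_0^R\Omega_A(r)\dd r.
\end{equation*}
Multiply by $t^2e^{-tR}$ and integrate over $R>0$. The result follows from \eqref{eq:laplace} and the coarea formula.
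\end{proof}

\subsection{Proof of Proposition~\ref{prop:corners}}\label{sec:corners}

\begin{lem}\label{lem:angle}
Let $x$ be at distance $r$ from the three vertices of a triangle $T$, and at distance $h>0$ from its plane. The solid angle $\omega$ under which $T$ is seen from $x$ satisfies $\omega\le8\area(T)/(hr)$.
\end{lem}

\begin{proof}
We have $\omega=\int_Th\,|x-p|^{-3}\dd p$. Let $l$ be the length of the longest side of $T$. If $l<r/2$, then $|x-p|\ge r/2$ on $T$, so $\omega\le8h\area(T)/r^3$, which suffices since $h\le r$. If $l\ge r/2$, then $T$ lies in a strip of width $2\area(T)/l\le4\area(T)/r$. The integral of $h\,|x-p|^{-3}$ over any line of the plane is at most $2/h$, which gives the bound in this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corners}]
For a triple $\tau\subseteq A$, let $E_\tau$ be the set of points $x$ such that $\tau(x)=\tau$ and $R\le\dist(x,A)\le2R$. It lies on a line orthogonal to the triangle $\conv\tau$. Along this line, $\mathrm dr=(h/r)\dd h$ with the notation of Lemma~\ref{lem:angle}. That lemma yields
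\begin{equation*}
\int_R^{2R}\Omega_A(r)\dd r\le\frac8{R^2}\sum_\tau\area(\conv\tau)\,\length(E_\tau)=\frac{64}{R^2}\sum_\tau\vol(\Pi_\tau),
\end{equation*}
where $\Pi_\tau=\frac12(E_\tau+\conv\tau)$. The sets $\Pi_\tau$ are parts of the mixed cells of \cite{Ede99}. They lie in $A_{3R}$, so it remains to check that they are disjoint.

If $a\in\tau(x)$ and $a'\in\tau(x')$, adding the inequalities $|x-a|^2\le|x-a'|^2$ and $|x'-a'|^2\le|x'-a|^2$ gives $\langle x-x',a-a'\rangle\ge0$. Hence $\langle x-x',p-p'\rangle\ge0$ for all $p\in\conv\tau(x)$ and $p'\in\conv\tau(x')$. The equality $x+p=x'+p'$ thus forces $x=x'$, and then $\tau(x)=\tau(x')$.
\end{proof}

\end{document}
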